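\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\lo}{\underline{g}}
\newcommand{\up}{\overline{g}}

\begin{document}
\title{\bf Truthful kidney exchange among many hospitals:\\A $1.87$-approximation without recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a kidney exchange program, a hospital can withhold some of its patient--donor pairs and match them on its own. A truthful mechanism removes the incentive to do so, at the cost of losing some transplants. For three or more hospitals, the best known approximation of the maximum matching by a truthful mechanism is the factor $2$ of Mix-and-Match, which dates from 2010. We improve this factor by an absolute constant in the model {\em without recourse}, where withheld pairs can be matched only with each other. Our mechanism is truthful in expectation and has approximation ratio at most $54/29<1.87$ for every number of hospitals. It first computes the expected number of transplants of each hospital from the Tutte matrix of the compatibility graph, and then finds a lottery over matchings that delivers exactly these numbers. We also raise the lower bound from $5/4$ to $4/3$ for three or more hospitals. The lower bound holds in the more common model with recourse too, where withheld pairs can also be matched with pairs that the mechanism rejects. We do not extend the upper bound to that model.
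\end{abstract}

\section{Introduction}\label{sec:intro}
Many patients who need a kidney have a willing but incompatible donor. Two such patient--donor pairs can swap donors if each donor is compatible with the other patient. Hence, a set of exchanges is a matching in a compatibility graph \citep{RSU05}. National programs pool the pairs of many hospitals in order to find larger matchings. However, a hospital cares about its own patients, and it may serve more of them by keeping some pairs out of the pool. Payments for organs are prohibited, so this is a problem of {\em approximate mechanism design without money} \citep{PT13}.

The benchmark for this problem is the Mix-and-Match mechanism of \citet{AFKP15}. It splits the hospitals randomly into two sides, forbids exchanges between different hospitals of the same side, and uses a maximum matching inside every hospital. It is truthful and $2$-approximate. \citet{CFP15} obtained the ratio $3/2$ for two hospitals. Whether a constant smaller than $2$ is possible for any number of hospitals has remained open.

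Each of the two restrictions of Mix-and-Match loses a factor of $2$ by itself. A single edge between two hospitals is allowed only with probability $1/2$, and an internal edge is never replaced by two external ones. A better mechanism has to relax both.

\subsection{Our contribution and techniques}\label{sec:contribution}
The problem has two versions. {\em Without recourse}, the withheld pairs are matched among themselves, as happens when a hospital carries out its own exchanges before the program runs. {\em With recourse}, the hospital can also match them with reported pairs that the program leaves unmatched. The second version is the one of \citet{AFKP15} and the more common in the literature. Truthfulness is more demanding there. To the best of our knowledge, no ratio below $2$ was known for three or more hospitals in either version.

We answer the question above affirmatively for the version without recourse, with a mechanism that is truthful in expectation and $54/29$-approximate. We also prove a lower bound of $4/3$ for both versions. We fall short of improving the upper bound with recourse. Table~\ref{tab:results} lists the bounds.

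\begin{table}[h]
\centering
\begin{tabular}{lccl}
\hline
bound & previous & new & model and reference\\
\hline
upper & $2$ & $54/29\approx 1.862$ & without recourse (Theorems~\ref{thm:truthful} and~\ref{thm:ratio})\\
lower & $5/4$ & $4/3$ & with or without recourse (Theorem~\ref{thm:lower})\\
\hline
\end{tabular}
\caption{Approximation ratios of truthful-in-expectation mechanisms for three or more hospitals. The previous bounds are due to \citet{AFKP15} and \citet{CFP15}.}\label{tab:results}
\end{table}

Without recourse, truthfulness depends only on the expected number of matched vertices of each hospital. We design these numbers directly, using three ingredients.
\begin{itemize}
\item We represent what a hospital has left after matching internally by the kernel of its Tutte matrix. We identify a family of {\em scores} of this kernel that no hospital can manipulate (Lemma~\ref{lem:score}).
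\item An external edge benefits two hospitals, so we cannot lower the utility of one hospital at will. We show that all vectors in a certain box are nevertheless delivered {\em exactly} by lotteries over matchings (Lemma~\ref{lem:box}). The box contains a vector of scores that is at least half of its upper corner (Lemma~\ref{lem:sandwich}).
\item We choose a random set of {\em mediators}, which contains each hospital with probability $1/3$. Only exchanges between two mediators are forbidden. The internal edges of a mediator can be replaced by external ones, and its score equals its coordinate of the upper corner.
\end{itemize}

\subsection{Related work}\label{sec:related}
\citet{RSU05} used the matroid of matchable vertex sets to define priority mechanisms for individual pairs. The upper corner of our box is a rule of this kind. We take from Mix-and-Match \citep{AFKP15} the random choice of a set of hospitals that may not exchange with each other, as well as the use of maximum internal matchings and priorities. Our mediators are treated essentially like one side of its bipartition. Our lower bound uses the seven-vertex path that appears in the lower bounds of \citet{AFKP15}, with a different assignment of vertices to hospitals. \citet{CFP15} introduced truthfulness in expectation to this problem. Their two-hospital mechanism already replaces an internal edge by two external ones with probability $1/2$.

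Stronger guarantees are known under additional assumptions. These include random compatibility graphs \citep{AR14,TP15}, a random assignment of pairs to hospitals \citep{BCH+17}, and repeated interaction with credits \citep{HDH+15}. We consider a single round and worst-case graphs. \citet{CKKM26} study a related problem in which agents own and hide {\em edges}. They obtain truthfulness by scaling down the selection probabilities of each agent separately, which is not possible when an edge serves two agents.

Our algebraic tools are the matrix of \citet{Tutte47} and the delta-matroid of a skew-symmetric matrix \citep{Bouchet88}. The second half of the proof of Lemma~\ref{lem:box} is the standard greedy argument for delta-matroids and their polyhedra \citep{Bouchet87,BC95}, which we include for completeness.

\subsection{Roadmap}
Section~\ref{sec:prelim} contains the model and our sufficient condition for truthfulness. Section~\ref{sec:warmup} presents a priority rule and explains why it is manipulable. Section~\ref{sec:box} shows how far we can move away from this rule, and Section~\ref{sec:mechanism} defines and analyzes our mechanism. The lower bound is in Section~\ref{sec:lower}, and open problems are in Section~\ref{sec:conclusion}.

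\section{Preliminaries}\label{sec:prelim}
There is a set $N=\{1,\dots,n\}$ of hospitals. An {\em instance} is a finite simple graph $G$ whose vertex set $V$ is partitioned into possibly empty sets $V_1,\dots,V_n$. An edge is {\em internal} if both endpoints belong to one hospital, and {\em external} otherwise. For $S\subseteq V$, we denote by $\nu(S)$ the size of a maximum matching of $G[S]$.

A {\em mechanism} maps each instance to a lottery over its matchings. Let $y_i(G)$ be the expected number of matched vertices of $V_i$. If hospital $i$ withholds a set $H\subseteq V_i$, the mechanism runs on $G-H$ and the hospital matches $H$ on its own. The mechanism is {\em truthful} (in expectation, without recourse) if
\begin{equation}\label{eq:truthful}
y_i(G)\geq y_i(G-H)+2\nu(H)
\end{equation}
for all $G$, $i$ and $H\subseteq V_i$. In particular, $H=V_i$ shows that no hospital loses by participating. With recourse, the hospital matches $H$ together with its unmatched reported vertices, so every mechanism that is truthful with recourse satisfies~\eqref{eq:truthful}.

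A mechanism has {\em approximation ratio} at most $\rho$ if the expected size of its matching is at least $\nu(V)/\rho$ on every instance.

\subsection{An algebraic view of instances}\label{sec:algebra}
Associate an indeterminate $t_e$ with each edge $e$, and let $\F$ be the field of rational functions over $\mathbb{Q}$ in these indeterminates. The {\em Tutte matrix} $T$ is indexed by $V$. It has entries $T_{uv}=-T_{vu}=t_e$ for each arbitrarily oriented edge $e=uv$, and zeros elsewhere. We write $T[S,S']$ for a submatrix and $T[S]$ for $T[S,S]$. The empty matrix is regarded as nonsingular. We use the alternating form $\langle x,y\rangle=x^\top Ty$ on $\F^V$. We denote the unit vectors by $e_v$ and view $\F^S$ as a subspace of $\F^V$.

We need two classical facts.
\begin{itemize}
\item[(F1)] $\rank T[S]=2\nu(S)$ for every $S\subseteq V$. In particular, $T[S]$ is nonsingular if and only if $G[S]$ has a perfect matching \citep{Tutte47,Lovasz79}.
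\item[(F2)] Let $A$ be a skew-symmetric matrix such that $A[Y]$ and $A[Y']$ are nonsingular. For every $v\in Y\triangle Y'$ there is $w\in Y\triangle Y'$ such that $A[Y'\triangle\{v,w\}]$ is nonsingular \citep{Bouchet88}.
\end{itemize}

Let $K(S)\subseteq\F^S$ be the kernel of $T[S]$. By (F1), its dimension is $|S|-2\nu(S)$. Suppose that a maximum matching of $G[S]$ covers the set $U$. Then the rows indexed by $U$ span the row space of $T[S]$. Hence, the vectors
\begin{equation}\label{eq:basis}
k_w=e_w-T[U]^{-1}\,T[U,\{w\}],\qquad w\in S\setminus U,
\end{equation}
form a basis of $K(S)$.

For each hospital $i$, fix a maximum matching $I_i$ of $G[V_i]$ that depends only on $G[V_i]$. Let $C_i$ be the set of vertices that it covers, and let $X_i=V_i\setminus C_i$. We write $K_i=K(V_i)$, and we use the basis $\{k_w:w\in X_i\}$ of $K_i$ given by~\eqref{eq:basis}. Finally, let $I=\bigcup_i I_i$ and $X=\bigcup_i X_i$. The {\em gain} of hospital $i$ is the expected number of its matched vertices minus $2\nu(V_i)$.

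\subsection{A condition for truthfulness}\label{sec:scores}
Let $\F_i$ be the subfield of $\F$ generated by the indeterminates of all edges except the internal edges of hospital $i$. A {\em test} for hospital $i$ consists of a subspace $Z\subseteq\F^{V_i}$ and an alternating form $\omega$ on $Z$, both defined over $\F_i$. That is, $Z$ has a basis with coordinates in $\F_i$, on which $\omega$ takes values in $\F_i$. The {\em score} of a subspace $L\subseteq \F^{V_i}$ is
\[
\gamma(L)=\dim L-\dim(L\cap Z)+\tfrac12\rank\big(\omega|_{L\cap Z}\big).
\]
In our mechanism, the difference of dimensions will count the vertices for which the hospital can find partners one at a time. The last term will count pairs of its vertices that can be matched only together. Such a pair contributes $1$ rather than $2$.

The next lemma shows that a hospital has no reason to withhold vertices if its gain is the score of its kernel under a fixed test.

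\begin{lemma}\label{lem:score}
Fix a test for hospital $i$, and let $\psi(S)=2\nu(S)+\gamma(K(S))$ for $S\subseteq V_i$. Then $\psi(V_i)\geq\psi(V_i\setminus H)+2\nu(H)$ for every $H\subseteq V_i$.
\end{lemma}

\begin{proof}
We first express the score as a single rank. Extend $\omega$ to an alternating form on $\F^{V_i}$ defined over $\F_i$. Let $Z^\circ$ be the space of linear functionals on $\F^{V_i}$ that vanish on $Z$. On $\F^{V_i}\oplus Z^\circ$, define the alternating form
\[
\Omega\big((x,\phi),(y,\chi)\big)=\omega(x,y)+\chi(x)-\phi(y).
\]
Write $L=(L\cap Z)\oplus L'$. Every functional on $L'$ is the restriction of a member of $Z^\circ$, and the members that vanish on $L'$ vanish on $L$. Hence, in suitable bases and after the removal of zero rows and columns, the matrix of $\Omega$ on $L\oplus Z^\circ$ is
\[
\begin{pmatrix}\omega|_{L\cap Z}&*&0\\ *&*&\mathrm{Id}\\ 0&-\mathrm{Id}&0\end{pmatrix},
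\]
where the identity blocks have order $\dim L'$. Therefore,
\begin{equation}\label{eq:score-rank}
\gamma(L)=\tfrac12\rank\big(\Omega|_{L\oplus Z^\circ}\big).
\end{equation}
It follows that $\gamma$ is monotone under inclusion, and that adding one dimension to $L$ increases it by at most $1$.

We now consider the two elementary ways of withholding vertices.

\medskip\noindent{\em A single vertex.} We claim that, for $v\in S$,
\begin{equation}\label{eq:vertex}
\psi(S)-\psi(S-v)\geq \nu(S)-\nu(S-v)\geq 0.
\end{equation}
Suppose that $\nu(S-v)=\nu(S)$, so that $\dim K(S-v)=\dim K(S)-1$. The space $\{x\in K(S):x_v=0\}$ has at least this dimension and lies in $K(S-v)$, so the two are equal. Thus $K(S-v)\subseteq K(S)$, and the score does not increase when $v$ is removed.

Otherwise $\nu(S-v)=\nu(S)-1$ and $\dim K(S-v)=\dim K(S)+1$. The space $\{x\in K(S-v):\langle e_v,x\rangle=0\}$ lies in $K(S)$ and has dimension at least $\dim K(S)$, so it equals $K(S)$. Hence the removal of $v$ increases the score by at most $1$, while $2\nu$ decreases by $2$. This proves~\eqref{eq:vertex}.

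\medskip\noindent{\em The endpoints of an edge.} Let $uv$ be an edge of $G[S]$, and let $S'=S\setminus\{u,v\}$. We claim that
\begin{equation}\label{eq:edge}
\psi(S)\geq\psi(S')+2.
\end{equation}
If $\nu(S')=\nu(S)-2$, we apply~\eqref{eq:vertex} twice. Otherwise $\nu(S')=\nu(S)-1$, and we have to show that $\gamma(K(S))\geq\gamma(K(S'))$.

Let $U'$ be the set covered by a maximum matching of $G[S']$. Then $U=U'\cup\{u,v\}$ is the set covered by a maximum matching of $G[S]$. Equation~\eqref{eq:basis} gives a basis $(k_w)$ of $K(S)$ and a basis $(k'_w)$ of $K(S')$, both indexed by $S\setminus U$. The vector $z=k_w-e_w$ solves the system $T[U]z=-T[U,\{w\}]$. Put $s=1/t_{uv}$, and multiply the equations indexed by $u$ and $v$ by $s$. At $s=0$, these two equations say that $z_u=z_v=0$, and the others then say that $T[U']z=-T[U',\{w\}]$. So the system is nonsingular at $s=0$. By Cramer's rule, $k_w$ has no pole at $s=0$, and its value there is $k'_w$.

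The form $\Omega$ and the space $Z^\circ$ are defined over $\F_i$, so they do not involve $s$. Consequently, setting $s=0$ in the matrix of $\Omega$ on $K(S)\oplus Z^\circ$ gives its matrix on $K(S')\oplus Z^\circ$. A substitution cannot increase the rank, and~\eqref{eq:edge} follows from~\eqref{eq:score-rank}.

\medskip
To finish, take a maximum matching of $G[H]$. Remove the endpoints of its edges using~\eqref{eq:edge}, and then the other vertices of $H$ using~\eqref{eq:vertex}.
\end{proof}

\section{Warmup: A priority rule}\label{sec:warmup}
Fix a set $D\subseteq N$ of {\em mediators}. Let $G^D$ be obtained from $G$ by deleting all edges between two different mediators. From now on, $T$ and $\langle\cdot,\cdot\rangle$ refer to $G^D$. The kernels $K_i$ are not affected by this change.

Let $C=\bigcup_{h\in D}C_h$. The matrix $T[C]$ is block diagonal and nonsingular. Its Schur complement defines the alternating form
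\[
[x,y]=\langle x,y\rangle-x^\top T[V,C]\,T[C]^{-1}\,T[C,V]\,y.
\]
If $x\in K_h$ for a mediator $h$, then $\langle x,e_v\rangle=0$ for every vertex $v$ of every mediator. Hence
\begin{equation}\label{eq:mediator}
[x,\cdot\,]=\langle x,\cdot\,\rangle\quad\text{and}\quad [x,y]=0\qquad\text{for all }x,y\in\textstyle\bigoplus_{h\in D}K_h.
\end{equation}
The {\em reduced matrix} $A$ is the skew-symmetric matrix with entries $A_{vw}=[k_v,k_w]$ for $v,w\in X$. We call a set $Y\subseteq X$ {\em feasible} if $A[Y]$ is nonsingular. The next lemma relates feasible sets to matchings.

\begin{lemma}\label{lem:reduced}
Let $Y\subseteq X$.
\begin{enumerate}
\item[(a)] If $Y$ is feasible, then $G$ has a matching that covers exactly the set $Y\cup\bigcup_{i\in N}C_i$.
\item[(b)] If $G^D[C\cup Y]$ has a perfect matching, then $Y$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the determinant of the matrix of $\langle\cdot,\cdot\rangle$ on the vectors $e_c$ ($c\in C$) and $k_v$ ($v\in Y$). By the Schur determinant formula, $\Delta=\det T[C]\cdot\det A[Y]$. So $Y$ is feasible if and only if $\Delta\neq0$.

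For (a), let $C'=\bigcup_{i\notin D}C_i$. The vectors $e_c$ ($c\in C\cup C'$) and $k_v$ ($v\in Y$) form a basis of $\F^{C\cup C'\cup Y}$. Multiply the indeterminates of all internal edges of non-mediators by a new indeterminate $\mu$. By~\eqref{eq:basis}, the vectors $k_v$ do not change. Since they lie in the kernels, the internal edges contribute zero to $\langle k_v,\cdot\,\rangle$. Thus, in the matrix of $\langle\cdot,\cdot\rangle$ in our basis, $\mu$ appears only in the block indexed by $C'$. This block is $\mu B+B'$, where $B$ is block diagonal with blocks $T[C_i]$ for $i\notin D$, and $B'$ does not involve $\mu$. The coefficient of $\mu^{|C'|}$ in the determinant is $\det B\cdot\Delta\neq0$. Hence $T[C\cup C'\cup Y]$ is nonsingular, and (F1) gives the matching.

For (b), note that if $v$ belongs to a mediator, then $k_v-e_v\in\F^C$, so replacing $k_v$ by $e_v$ does not change $\Delta$. Next, set to zero the indeterminates of the internal edges of non-mediators that are not in $I$. The matrices $T[C_i]$ remain nonsingular, so this substitution is well defined. It turns each remaining $k_v$ into $e_v$. No edge of $G^D[C\cup Y]$ is affected, because each $X_i$ is an independent set. Therefore $\Delta$ becomes $\det T[C\cup Y]$, which is nonzero by (F1).
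\end{proof}

Order the hospitals by placing the mediators first, and by index within each of the two groups. Let $N_{<i}$ be the set of hospitals that precede $i$. For $S,S'\subseteq N$, let $X_S=\bigcup_{j\in S}X_j$, $K_S=\bigoplus_{j\in S}K_j$, and
\[
f(S,S')=\rank A[X_S,X_{S'}].
\]
For $i\notin S$, the {\em marginal rank} of hospital $i$ is $m_i(S,S')=f(S\cup\{i\},S')-f(S,S')$. We can think of $S$ as the competitors of $i$ and of $S'$ as its potential partners. Equivalently,
\begin{equation}\label{eq:marginal}
m_i(S,S')=\dim K_i-\dim\big\{x\in K_i:\ [x+p,K_{S'}]=0\text{ for some }p\in K_S\big\}.
\end{equation}
This shows that $m_i$ is non-increasing in $S$ and non-decreasing in $S'$.

The {\em priority rule} builds a basis of the row space of $A$ greedily, following the order of the hospitals. The indices of a row basis of a skew-symmetric matrix also give a column basis, so they form a feasible set. By Lemma~\ref{lem:reduced}(a), the rule can therefore give each hospital $i$ the gain
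\[
\up_i=m_i(N_{<i},N).
\]
These gains telescope:
\begin{equation}\label{eq:telescope}
\sum_{i\in N}\up_i=f(N,N)\qquad\text{and}\qquad\sum_{i\in D}\up_i=f(D,N).
\end{equation}
Unfortunately, one reported vertex can increase $\up_i$ by $2$, and this makes the rule manipulable.

\begin{example}\label{ex:priority}
Let $D=\emptyset$. Take two disjoint paths $u,a,b,w$ and $u',a',b',w'$, and join them by a path $u,p,q,u'$. Hospital $1$ owns $a,a'$, hospital $3$ owns $b,b'$, and hospital $2$ owns the other six vertices. Hospital $2$ can match $u,p,q,u'$ internally, and its kernel is spanned by $e_w$ and $e_{w'}$. Hospital $1$ has priority and takes $b$ and $b'$, so hospital $2$ has four matched vertices. If hospital $2$ withholds $p$ and $q$, the rule matches both remaining paths perfectly, and all six of its vertices are matched. \hfill$\qed$
\end{example}

\section{Implementable gains}\label{sec:box}
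In Example~\ref{ex:priority}, vertex $u$ helps vertex $w$ by serving its competitor $a$. We can exclude such help by removing the hospital from its own set of partners. Define
\[
\lo_i=m_i(N_{<i},N\setminus\{i\}).
\]
We show that every hospital can be given any gain between $\lo_i$ and $\up_i$, regardless of the choices made for the others.

\begin{lemma}\label{lem:box}
Let $g\in\mathbb{R}^N$ satisfy $\lo_i\leq g_i\leq\up_i$ for every $i$. There is a lottery over matchings of $G$ in which the expected number of matched vertices of each hospital $i$ is exactly $2\nu(V_i)+g_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduced}(a), it suffices to show that $g$ is a convex combination of the vectors $(|Y\cap X_i|)_{i\in N}$ of feasible sets $Y$.

We first prove that, for all disjoint $W,R\subseteq N$,
\begin{equation}\label{eq:signed}
\sum_{i\in W}g_i-\sum_{j\in R}g_j\leq f(W,N\setminus R).
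\end{equation}
Since marginal ranks are non-increasing in the competitors,
\[
\sum_{i\in W}g_i\leq\sum_{i\in W}m_i(N_{<i},N)\leq\sum_{i\in W}m_i(N_{<i}\cap W,N)=f(W,N).
\]
For $j\in R$, let $S_j=(N\setminus R)\cup N_{<j}$. The function $f$ is symmetric because $A$ is skew-symmetric. Adding the hospitals of $R$ to $N\setminus R$ in their order, we obtain
\[
f(W,N)-f(W,N\setminus R)=\sum_{j\in R}m_j(S_j,W)\leq\sum_{j\in R}m_j(N_{<j},N\setminus\{j\})\leq\sum_{j\in R}g_j.
\]
The first inequality holds because $S_j\supseteq N_{<j}$ and $W\subseteq N\setminus\{j\}$. The last two displays give~\eqref{eq:signed}.

Define the {\em value} of a set $Y\subseteq X$ for $(W,R)$ as $|Y\cap X_W|-|Y\cap X_R|$. Some feasible set has value at least $f(W,N\setminus R)$. Indeed, the matrix $A[X\setminus X_R]$ has this many independent rows in $X_W$. They extend to a row basis of that matrix, whose indices form a feasible set disjoint from $X_R$.

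By the separating hyperplane theorem, it remains to find, for every $c\in\mathbb{R}^N$, a feasible $Y$ with $\sum_ic_i|Y\cap X_i|\geq\sum_ic_ig_i$. For $\theta>0$, let $W_\theta=\{i:c_i\geq\theta\}$ and $R_\theta=\{i:c_i\leq-\theta\}$. Sort $X$ by non-increasing $|c_i|$ of the owners, so that each $X_{W_\theta}\cup X_{R_\theta}$ is a prefix. Say that a set is {\em good} at $v\in X_i$ if it contains $v$ and $c_i\geq0$, or it omits $v$ and $c_i<0$. Up to an additive constant, its value for $(W_\theta,R_\theta)$ is the number of elements of that prefix at which it is good. Let $Y$ be the lexicographically best feasible set. That is, $Y$ is good at the first element where it differs from any other feasible set.

We claim that $Y$ has maximum value for every $(W_\theta,R_\theta)$. Among the feasible sets of maximum value, let $Y'$ agree with $Y$ on the longest initial segment. Suppose that $Y'\neq Y$, and let $v$ be the first element where they differ. Then $Y'$ is not good at $v$. By (F2), the set $Y'\triangle\{v,w\}$ is feasible for some $w\in Y\triangle Y'$, and $w$ does not precede $v$. If $w$ lies in the prefix, so does $v$. Hence this set has at least the value of $Y'$. It also agrees with $Y$ on a longer initial segment, a contradiction.

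By the claim and~\eqref{eq:signed}, for every $\theta>0$,
\[
|Y\cap X_{W_\theta}|-|Y\cap X_{R_\theta}|\geq f(W_\theta,N\setminus R_\theta)\geq\sum_{i\in W_\theta}g_i-\sum_{j\in R_\theta}g_j.
\]
Integrating over $\theta$ gives $\sum_ic_i|Y\cap X_i|\geq\sum_ic_ig_i$.
\end{proof}

\section{Beyond the factor of two}\label{sec:mechanism}
We now choose a vector of scores in the box of Lemma~\ref{lem:box}. For a hospital $i$, let $P_i=K_{N_{<i}}$ and $Q_i=K_{N\setminus\{i\}}$, so that $P_i\subseteq Q_i$. Define
\[
Z_i=\big\{x\in\F^{V_i}:\ [x+p,Q_i]=0\text{ for some }p\in P_i\big\}.
\]
For $x\in Z_i$, let $p_x$ be such a vector $p$, chosen to depend linearly on $x$. For $x,y\in Z_i$, let
\[
\omega_i(x,y)=[x+p_x,\,y+p_y]-\langle x,y\rangle.
\]
This is an alternating form. It does not depend on the choice of $p_x$ and $p_y$, because $x+p_x$ and $y+p_y$ are orthogonal to $P_i$ under $[\cdot,\cdot]$. The term $\langle x,y\rangle$ vanishes on $K_i$; we subtract it so that $\omega_i$ does not involve the internal edges of $i$. The {\em quota} of hospital $i$ is
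\begin{equation}\label{eq:quota}
g_i=\dim K_i-\dim(K_i\cap Z_i)+\tfrac12\rank\big(\omega_i|_{K_i\cap Z_i}\big).
\end{equation}

\begin{lemma}\label{lem:sandwich}
Every hospital $i$ satisfies $\lo_i\leq g_i\leq\up_i\leq 2g_i$. If $i$ is a mediator, then $\lo_i=g_i=\up_i$.
\end{lemma}

\begin{proof}
Let $L=K_i\cap Z_i$, let $r$ be the rank of $\omega_i$ on $L$, and let $L_0=\{x\in L:\omega_i(x,L)=0\}$. By~\eqref{eq:marginal}, $\lo_i=\dim K_i-\dim L$. Hence
\[
g_i=\lo_i+r/2\qquad\text{and}\qquad\dim K_i-\dim L_0=\lo_i+r.
\]
Again by~\eqref{eq:marginal}, $\up_i=\dim K_i-\dim L_1$, where
\[
L_1=\big\{x\in K_i:\ [x+p,\,Q_i+K_i]=0\text{ for some }p\in P_i\big\}.
\]
We have $L_1\subseteq L_0$, and therefore $\up_i\geq\lo_i+r\geq g_i\geq\lo_i$.

For $x\in L_0$, consider the functional $y\mapsto[x+p_x,y]$ on $K_i$. It vanishes on $L$, since for $y\in L$ we have $[x+p_x,y]=[x+p_x,y+p_y]=\omega_i(x,y)=0$. We thus get a linear map from $L_0$ to the dual of $K_i/L$, which has dimension $\lo_i$. The kernel of this map lies in $L_1$. So $\dim L_1\geq\dim L_0-\lo_i$, which gives $\up_i\leq2\lo_i+r=2g_i$.

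Finally, if $i$ is a mediator, then so are all hospitals that precede it. By~\eqref{eq:mediator}, $[K_i+P_i,K_i]=0$. Hence $L_1=L$ and $\up_i=\lo_i$.
\end{proof}

We can now define our mechanism {\sc Quota}.
\begin{enumerate}
\item Put each hospital in $D$ independently with probability $1/3$.
\item Compute the quotas $g_i$ of~\eqref{eq:quota}.
\item Draw a matching from a lottery in which each hospital $i$ has exactly $2\nu(V_i)+g_i$ matched vertices in expectation.
\end{enumerate}
The lottery in the last step exists by Lemmas~\ref{lem:box} and~\ref{lem:sandwich}, and any such lottery can be used. The mechanism computes ranks of explicit matrices and solves a finite linear program. We do not analyze its running time.

\begin{example}\label{ex:quota}
Consider the instance of Example~\ref{ex:priority} with $D=\emptyset$. When hospital $2$ reports everything, its quota is $0$ and it has four matched vertices. When it withholds $p$ and $q$, the space $Z_2$ is spanned by $e_w$ and $e_{w'}$, the form $\omega_2$ is zero, and the quotas are $(2,2,2)$. They are delivered by choosing between the perfect matching and $\{ab,a'b'\}$ with equal probabilities. Counting $p$ and $q$, hospital $2$ again has four matched vertices in expectation. \hfill$\qed$
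\end{example}

\begin{theorem}\label{thm:truthful}
Mechanism {\sc Quota} is truthful.
\end{theorem}

\begin{proof}
We prove~\eqref{eq:truthful} for every fixed $D$. Fix the true instance and a hospital $i$. By Lemma~\ref{lem:score}, it suffices to give one test such that the quota of $i$ is $\gamma(K(S))$ whenever it reports $S\subseteq V_i$. The order of the hospitals and the spaces $P_i$ and $Q_i$ do not depend on $S$. Both spaces are spanned by vectors with coordinates in $\F_i$ that vanish on $V_i$.

\medskip\noindent{\em Case 1: $i\notin D$.} The set $C$ does not depend on $S$ and is disjoint from $V_i$. Hence the form $[\cdot,\cdot]$ of the reported instance is the restriction of the form of the true instance. The space $Z_i$ of the reported instance is therefore the intersection of the true $Z_i$ with $\F^S$, and its form is the restriction of the true $\omega_i$. So the quota is the score of $K(S)$ for the true pair $(Z_i,\omega_i)$.

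This pair is a test. The linear conditions $[x+p,Q_i]=0$ have coefficients in $\F_i$. In the expansion of $[x+p_x,y+p_y]$, the internal indeterminates of $i$ appear only in the term $\langle x,y\rangle$, which has been subtracted.

\medskip\noindent{\em Case 2: $i\in D$.} Now $[\cdot,\cdot]$ may depend on $S$. However, by Lemma~\ref{lem:sandwich}, the quota is the value $\lo_i$ of the reported instance. By~\eqref{eq:mediator} and~\eqref{eq:marginal}, this equals $\dim K(S)-\dim(K(S)\cap Z)$, where
\[
Z=\big\{x\in\F^{V_i}:\ \langle x+p,Q_i\rangle=0\text{ for some }p\in P_i\big\}.
\]
This space does not depend on $S$ and is defined over $\F_i$. Together with the zero form, it is the required test.
\end{proof}

\begin{theorem}\label{thm:ratio}
Mechanism {\sc Quota} has approximation ratio at most $54/29$ for every number of hospitals.
\end{theorem}

\begin{proof}
For fixed $D$, Lemma~\ref{lem:sandwich} and~\eqref{eq:telescope} show that the expected size of the matching is
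\begin{equation}\label{eq:size}
|I|+\frac12\sum_{i\in N}g_i\ \geq\ |I|+\frac12\sum_{i\in D}\up_i+\frac14\sum_{i\notin D}\up_i\ =\ |I|+\frac{f(N,N)+f(D,N)}{4}.
\end{equation}

The symmetric difference of $I$ and a maximum matching of $G$ contains $\nu(V)-|I|$ vertex-disjoint $I$-augmenting paths. Fix these paths before $D$ is drawn. Let $a$, $b$ and $c$ be the numbers of paths that contain no edge of $I$, one edge of $I$, and at least two edges of $I$, respectively. Then
\begin{equation}\label{eq:paths}
\nu(V)=|I|+a+b+c\qquad\text{and}\qquad|I|\geq b+2c.
\end{equation}
We call some of the paths {\em active}, depending on $D$.
\begin{itemize}
\item A path with no edge of $I$ is a single edge. It is external, because each $I_i$ is maximum. It is active unless both of its hospitals are mediators, which means that it is active with probability $8/9$.
\item Consider a path with exactly one edge of $I$, which belongs to hospital $h$. It is active if $h$ is a mediator and no other hospital on the path is. There are at most two other hospitals, so it is active with probability at least $\frac13\cdot\left(\frac23\right)^2=4/27$.
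\end{itemize}
All active paths lie in $G^D$, and they are augmenting paths for the matching $\bigcup_{h\in D}I_h$, which covers $C$. By Lemma~\ref{lem:reduced}(b), the set $Y$ of their endpoints is feasible. So the rows of $A$ indexed by $Y$ are independent, and
\[
f(N,N)\geq|Y|,\qquad f(D,N)\geq|Y\cap X_D|.
\]
The expectation of $|Y|$ is at least $\frac{16}{9}a+\frac{8}{27}b$. Each single-edge path has exactly one endpoint in a mediator with probability $4/9$, so the expectation of $|Y\cap X_D|$ is at least $\frac49a$. By~\eqref{eq:size} and~\eqref{eq:paths}, the expected size of the matching is at least
\[
|I|+\frac59a+\frac{2}{27}b\ \geq\ \frac{29}{54}|I|+\frac{25}{54}(b+2c)+\frac{30}{54}a+\frac{4}{54}b\ \geq\ \frac{29}{54}\,\nu(V).\qedhere
\]
\end{proof}

\section{An unconditional lower bound}\label{sec:lower}
The next bound uses only~\eqref{eq:truthful}. It therefore applies to every truthful mechanism, with or without recourse.

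\begin{theorem}\label{thm:lower}
For $n\geq3$, every truthful mechanism has approximation ratio at least $4/3$.
\end{theorem}

\begin{proof}
Let $G$ be the path $v_1,\dots,v_7$, with $V_1=\{v_1,v_5,v_6\}$, $V_2=\{v_2,v_3,v_7\}$ and $V_3=\{v_4\}$. The graph $G-v_4$ has two odd components, so every matching misses a vertex of $V_1\cup V_2$. Hence $y_1(G)+y_2(G)\leq5$. The roles of hospitals $1$ and $2$ in the instance are symmetric, so we may assume that $y_1(G)\leq5/2$.

Let $G'=G-\{v_5,v_6\}$. By~\eqref{eq:truthful}, vertex $v_1$ is matched in $G'$ with probability at most $1/2$. The only matching of size $2$ in $G'$ is $\{v_1v_2,v_3v_4\}$. Thus the expected size of the matching on $G'$ is at most $3/2$, while the optimum is $2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Without recourse, the best approximation ratio of a truthful-in-expectation mechanism for three or more hospitals lies between $4/3$ and $54/29$. Its exact value is open. In our analysis, the binding case is that of augmenting paths with one internal edge, so a better upper bound should use such paths more often.

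The main remaining question is whether a constant below $2$ is possible with recourse. Our approach controls how many vertices of a hospital are matched, but not which ones, and with recourse this matters. In Example~\ref{ex:quota}, hospital $2$ could match $u,p,q,u'$ whenever the lottery selects $\{ab,a'b'\}$, and withholding would then be profitable. It would also be interesting to obtain our guarantee with a lottery over deterministic truthful mechanisms, or with a simple combinatorial algorithm.

\end{document}
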